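\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\PP{\mathbb P}
\def\CB{\mathcal B}
\def\CF{\mathcal F}
\def\CG{\mathcal G}
\def\CL{\mathcal L}
\def\CO{\mathcal O}
\def\CP{\mathcal P}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\id{\operatorname{id}}
\def\intt{\operatorname{int}}
\def\Lloc{L^1_{\mathrm{loc}}}
\def\too{\longrightarrow}

\begin{document}

\title{An elementary proof of the slice theorem for domains of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarnicki and Pflug proved that the slices of an $\CF$--domain of holomorphy are domains of
holomorphy for the restricted family, except over a pluripolar set. Their argument rests on the
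Bedford--Taylor theorem on negligible sets, and hence on the theory of the complex Monge--Amp\`ere
operator. We give a proof in which this theory is replaced by a one-page comparison of
determinants of Hermitian forms on a space of polynomials.
\end{abstract}

\maketitle

\section{Introduction -- Riemann domains and logarithms of polynomials}

Let $(X,p)$ be a Riemann domain over $\CC^n$, countable at infinity and possibly disconnected
(cf.~\cite{JarPfl2000}). A {\it section} over an open set $U\subset\CC^n$ is a continuous map
$\sigma:U\too X$ with $p\circ\sigma=\id_U$. Two sections over a connected set either coincide or
have disjoint open images. We write $\PP(z,r)$ for the open polydisc of radius $r$ about $z$, and
$d_X(x)$ for the largest $r\leq+\infty$ such that some section over $\PP(p(x),r)$ passes through $x$.

If $f\in\CO(X)$ and $\sigma$ passes through $x$, then $T_xf$ stands for the Taylor series of
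$f\circ\sigma$ at $p(x)$, and $d(T_xf)$ for the radius of the largest polydisc $\PP(p(x),r)$ on which
it converges. Always $d(T_xf)\geq d_X(x)$. Given $\varnothing\neq\CF\subset\CO(X)$, one calls $X$ an
{\it $\CF$--domain of existence} when
$$
d_X(x)=\inf_{f\in\CF}d(T_xf),\quad x\in X.
$$
It is an {\it $\CF$--domain of holomorphy} when, in addition, $\CF$ {\it weakly separates points}:
distinct points $x',x''$ of one fiber of $p$ satisfy $T_{x'}f\neq T_{x''}f$ for some $f\in\CF$.

Our aim is to reprove the main theorem of \cite{JarPfl2006}, which concerns slices of such domains
(for later developments cf.~\cite{JarPfl2011}, Chapter 9, and \cite{Zaj2013}). The hard part of the
original proof is a quoted result, the theorem that negligible sets are pluripolar
(\cite{BedTay1982}, Theorem 7.1). We shall use neither that theorem nor Josefson's theorem
\cite{Jos1978}. Beyond the sub-mean value inequality, we need only the first properties of
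plurisubharmonic (psh) functions, listed below.

The constant $-\infty$ is not counted as psh, and ${}^\ast$ denotes upper semicontinuous
regularization. The word {\it pluripolar} is used in its global, formally stronger, sense: it refers
to subsets of $\{\psi=-\infty\}$, where $\psi$ is psh on all of $\CC^k$.

\begin{remark}[Classical facts; cf.~\cite{Hor1994}, \S\S\,3.2, 3.4, 4.1]\label{RemPsh}
Let $(\psi_j)$ be a sequence of psh functions on $\CC^k$, locally uniformly bounded from above.

(a) Either $\psi_j\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a psh
function.

(b) (Hartogs lemma) If $\psi_j\to\psi$ in $\Lloc$ and $\psi$ is psh, then
$\limsup_j\max_K\psi_j\leq\max_K\psi$ for every compact set $K$.

(c) The function $(\sup_j\psi_j)^\ast$ is psh and equals $\sup_j\psi_j$ almost everywhere.

Moreover, a countable union of pluripolar sets is pluripolar: for arbitrary psh $\psi_j$, consider
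$\sum_j\eps_j(\psi_j-\sup_{\PP(0,j)}\psi_j)$ with small $\eps_j>0$.
\end{remark}

Put $\Delta:=\PP(0,1)\subset\CC^k$. Let $\CP_m$ be the space of polynomials on $\CC^k$ of degree at
most $m$, with the norm $\|q\|:=\sup_\Delta|q|$. Denote by $\CL$ the set of those psh functions on
$\CC^k$ which are $\Lloc$--limits of functions
\begin{equation}\label{gen}
\tfrac1m\log|q|,\qquad m\geq1,\ q\in\CP_m,\ 0<\|q\|\leq1.
\end{equation}
Define $\CL_0\subset\CL$ in the same way, but with $\|q\|=1$. The pair $(q^j,jm)$ gives the same
function as $(q,m)$. Thus finitely many functions \eqref{gen} can be written with a common $m$, and
this $m$ can be replaced by any of its multiples.

\begin{remark}[Properties of $\CL$ and $\CL_0$]\label{RemL}
(a) The family $\CL$ is locally uniformly bounded from above, and $\CL_0$ is compact in $\Lloc$.

Indeed, the maximum principle gives $|q|\leq R^m\|q\|$ on $\PP(0,R)$ for $q\in\CP_m$, $R\geq1$. If
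$\|q\|=1$, then the function \eqref{gen} has maximum $0$ on $\overline\Delta$, so the first
alternative in Remark \ref{RemPsh}(a) cannot occur.

(b) The family $\CL$ contains the negative constants and the maximum of any two of its members.
Being closed, it therefore contains $(\sup_j\phi_j)^\ast$ for every sequence $(\phi_j)\subset\CL$.
It also contains $\lim_j\phi_j$ if the sequence decreases and is bounded from below by a constant.

Indeed, it suffices to treat the maximum of two functions \eqref{gen}, say $\frac1m\log|q_1|$ and
$\frac1m\log|q_2|$, with $|q_1|\not\equiv|q_2|$. Then $|q_1|\neq|q_2|$ almost everywhere. Hence
$\frac1{jm}\log|\frac12(q_1^j+q_2^j)|$ tends to this maximum almost everywhere and, by
Remark \ref{RemPsh}(a), in $\Lloc$.
\end{remark}

\section{Main result -- slices of domains of holomorphy}

Consider a connected Riemann domain $(X,p)$ over $\CC^k\times\CC^\ell$, where $p=(u,v)$, and a family
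$\varnothing\neq\CF\subset\CO(X)$. For $a\in D_k:=u(X)$ the slice $X_a:=u^{-1}(a)$, with the projection
$p_a:=v|_{X_a}$, is a Riemann domain over $\CC^\ell$. It carries the family $\CF_a$ of the restrictions
$f_a:=f|_{X_a}$, $f\in\CF$. Exchanging the factors, we get $X^b$ and $\CF^b$ for $b\in D^\ell:=v(X)$.

\begin{theorem}[\cite{JarPfl2006}, Theorem 2.2]\label{Thm}
{\rm (a)} If $X$ is an $\CF$--domain of holomorphy, then $X_a$ is an $\CF_a$--domain of holomorphy for
all $a\in D_k$ outside a pluripolar set.

{\rm (b)} Let $X=D$ be a domain in $\CC^k\times\CC^\ell$ with $D=\intt\overline D$. Suppose that
$D_a$ is an $\CF_a$--domain of holomorphy for $a\in D_k\setminus S_k$, and that $D^b$ is an
$\CF^b$--domain of holomorphy for $b\in D^\ell\setminus S^\ell$, where the sets $S_k$ and $S^\ell$ have
no interior points. Then $D$ is an $\CF$--domain of holomorphy.
\end{theorem}

\begin{proof} (a) Step 1. {\sl If $(\phi_j)\subset\CL$ and $\phi:=\sup_j\phi_j$, then
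$\phi=\phi^\ast$ on $\Delta$ outside a pluripolar set.}

The idea is that otherwise there would be arbitrarily long decreasing chains of Hermitian forms
whose determinants drop by a definite amount at each link, while the total drop stays bounded.

By Remark \ref{RemL}(b) we may assume that $(\phi_j)$ increases, so that $\phi_j\to\phi^\ast$ in $\Lloc$.
It is enough to show that, for rational $s<t$, the set
$$
E:=\{z\in\Delta:\phi(z)<s,\ \phi^\ast(z)>t\}
$$
is pluripolar. Suppose it is not. Then there is a $C>0$ such that $\sup_E\psi>-C$ for all $\psi\in\CL_0$.
For if $\psi_j\in\CL_0$ and $\psi_j\leq-2^j$ on $E$, then $\sum_j2^{-j}\psi_j$ is psh by
Remark \ref{RemL}(a) and equals $-\infty$ on $E$. Fix integers
\begin{equation}\label{AJ}
A\geq\frac{C+1}{t-s},\qquad J>(A+1)^k\big(1+2C(A+1)\big).
\end{equation}

Write $M_B$ for the mean value over a closed ball $B$, and let $G$ be an open neighborhood of $E$.
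Given $\psi\in\CL_0$, take a ball $B\subset G$ centered at a point of $E$ where $\psi>-C$. Then
$M_B(\psi)>-C$ and $M_B(\phi^\ast)>t$. Since $M_B$ is continuous on $\Lloc$ and $\CL_0$ is compact,
there is a finite family $\CB$ of such balls with
\begin{equation}\label{balls}
\max_{B\in\CB}M_B(\psi)>-C,\quad\psi\in\CL_0.
\end{equation}
Choose $j$ so large that $M_B(\phi_j)>t$ for all $B\in\CB$. The set $G\cap\{\phi_j<s\}$ is again an open
neighborhood of $E$, so the construction can be repeated in it.

Starting from $G=\Delta$, we get finite families $\CB_0,\dots,\CB_J$ of balls in $\Delta$, each
satisfying \eqref{balls}, and indices $j_0,\dots,j_{J-1}$ such that
$$
M_B(\phi_{j_i})>t\ \text{ for } B\in\CB_i,\qquad
\phi_{j_i}<s\ \text{ on each } B\in\CB_{i+1}\cup\dots\cup\CB_J.
$$
By the Hartogs lemma these inequalities survive when $\phi_{j_i}$ is replaced by a sufficiently close
function of the form \eqref{gen}. Passing to powers, we find one integer $m$, with
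$e^m\geq\#\CB_0+\dots+\#\CB_J$, and polynomials $h_0,\dots,h_{J-1}\in\CP_{Am}$ such that
\begin{equation}\label{hi}
\begin{aligned}
&M_B(\log|h_i|)>tAm&&\text{for } B\in\CB_i,\\
&|h_i|<e^{sAm}&&\text{on each } B\in\CB_{i+1}\cup\dots\cup\CB_J.
\end{aligned}
\end{equation}

Define positive definite Hermitian forms $Q_0\geq Q_1\geq\dots\geq Q_J$ on $\CP_{(A+1)m}$ by
$$
Q_i(q):=\sum_{\mu=i}^J\ \sum_{B\in\CB_\mu}M_B(|q|^2).
$$
Jensen's inequality gives $M_B(|q|^2)\geq\exp(2M_B(\log|q|))$. Hence \eqref{balls} and \eqref{hi} yield,
for $\|q\|=1$,
\begin{align}
Q_i(h_iq)&\geq e^{2(tA-C)m},& Q_{i+1}(h_iq)&\leq e^{m+2sAm}&&\text{if } q\in\CP_m,\label{link}\\
Q_J(q)&\geq e^{-2C(A+1)m},& Q_0(q)&\leq e^m&&\text{if } q\in\CP_{(A+1)m}.\label{total}
\end{align}
By \eqref{link} and the choice of $A$, we have $Q_i\geq e^mQ_{i+1}$ on the subspace $h_i\CP_m$. All
eigenvalues of $Q_i$ relative to $Q_{i+1}$ are $\geq1$ and, by the min-max principle, at least
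$\dim\CP_m$ of them are $\geq e^m$. On the other hand, \eqref{total} bounds every eigenvalue of $Q_0$
relative to $Q_J$. Taking determinants in a fixed basis, we obtain
$$
Jm\dim\CP_m\leq\sum_{i=0}^{J-1}\log\frac{\det Q_i}{\det Q_{i+1}}
=\log\frac{\det Q_0}{\det Q_J}\leq\big(1+2C(A+1)\big)m\dim\CP_{(A+1)m}.
$$
But $\dim\CP_m=\binom{m+k}k$, so $\dim\CP_{(A+1)m}\leq(A+1)^k\dim\CP_m$. This contradicts \eqref{AJ}.

\medskip

Step 2. {\sl For every non-empty family $\CG\subset\CO(\PP((c,b),3\eps))$, where
$(c,b)\in\CC^k\times\CC^\ell$, there is a pluripolar set $P\subset\CC^k$ with the following property. If
$$
a\in\PP(c,\eps)\setminus P,\qquad 0<r<R:=\inf_{g\in\CG}d(T_bg(a,\cdot)),
$$
then, for some $\delta>0$, the germs at $(a,b)$ of all $g\in\CG$ extend holomorphically to
$\PP(a,\delta)\times\PP(b,r)$.}

We may take $(c,b)=0$ and $\eps=1$. Write
$g=\sum_{\alpha,\beta}g_{\alpha\beta}z^\alpha w^\beta=\sum_\beta g_\beta(z)w^\beta$, and multiply each $g$
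by a positive constant so that $\sum_{\alpha,\beta}|g_{\alpha\beta}|2^{|\alpha|}\leq1$. Fix an integer
$A\geq1$. For $\beta\neq0$ put
$$
q_{g,\beta}:=\sum_{|\alpha|\leq A|\beta|}g_{\alpha\beta}z^\alpha,\qquad
\psi_{g,\beta}:=\max\Big\{\frac{\log|q_{g,\beta}|}{A|\beta|},\,-\log2\Big\}\in\CL.
$$
On $\Delta$ we have $|g_\beta-q_{g,\beta}|\leq2^{-A|\beta|}$, and therefore
\begin{equation}\label{coef}
\tfrac12|g_\beta|\leq e^{A|\beta|\psi_{g,\beta}}\leq|g_\beta|+2^{-A|\beta|}.
\end{equation}
Let
$$
\phi_{g,\nu}:=\Big(\sup_{|\beta|\geq\nu}\psi_{g,\beta}\Big)^\ast,\qquad
\phi_g:=\lim_{\nu\to\infty}\phi_{g,\nu},\qquad \phi:=\Big(\sup_{g\in\CG}\phi_g\Big)^\ast.
$$
Then $\phi_g\in\CL$ by Remark \ref{RemL}(b). The function $\phi$ is determined by the numbers
$\sup_g\sup_U\phi_g$, with $U$ in a countable base of open sets. So it does not change when $\CG$ is
replaced by a suitable countable subfamily $\CG_0$ (Choquet's lemma). Step 1 now removes the stars:
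there is a pluripolar set $P_A$ such that
$$
\phi(a)=\sup_{g\in\CG_0}\limsup_{|\beta|\to\infty}\psi_{g,\beta}(a),\quad a\in\Delta\setminus P_A.
$$

Put $P:=\bigcup_AP_A$. Given $a$ and $r$, choose $A$ with $2^A>r$. By \eqref{coef} and the Cauchy
inequalities, $e^{A\phi(a)}\leq\max\{1/R,2^{-A}\}<1/r$. Thus $e^{A\phi}<1/r$ on some closed polydisc
$K=\overline{\PP(a,\delta)}\subset\Delta$. For each $g\in\CG$ the open sets $\{e^{A\phi_{g,\nu}}<1/r\}$
increase with $\nu$ and cover $K$, so one of them contains $K$. By \eqref{coef},
$|g_\beta|\leq2r^{-|\beta|}$ on $K$ for large $|\beta|$. Hence $\sum_\beta g_\beta(z)w^\beta$ converges
locally uniformly on $\PP(a,\delta)\times\PP(0,r)$.

\medskip

Step 3. {\sl Outside a pluripolar set of parameters $a$, the slice $X_a$ is an $\CF_a$--domain of
existence.}

Call a section $\sigma$ over $\PP((c,b),3\eps)$ {\it rational} if $\eps$ and the real coordinates of
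$(c,b)$ are rational. There are countably many rational sections. Apply Step 2 to each of the families
$\{f\circ\sigma:f\in\CF\}$, and let $a\in D_k$ lie in none of the resulting pluripolar sets.

Suppose that $\rho:=d_{X_a}(x)<r<\inf_fd(T_xf_a)$ for some $x\in X_a$. A small displacement of $x$ in
$X_a$ changes each of these radii by at most the size of the displacement, so we may assume that
$b:=v(x)$ is rational. Then $x=\sigma(a,b)$ for a rational section $\sigma$ over some
$\PP((c,b),3\eps)$ with $a\in\PP(c,\eps)$. Step 2 gives a set $V=\PP(a,\delta)\times\PP(b,r)$ and functions
$F_f\in\CO(V)$, $f\in\CF$, such that $f=F_f\circ p$ near $x$. This identity then holds on the whole
component of $p^{-1}(V)$ containing $x$.

Let $\tau:\PP(b,\rho)\too X_a$ be the section through $x$. Its image lies in that component, so
$$
d_{X_a}(\tau(w))\geq d_X(\tau(w))=\inf_{f\in\CF}d(T_{\tau(w)}f)\geq\eta:=\min\{\delta,r-\rho\},
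\quad w\in\PP(b,\rho).
$$
Thus there are sections $\tau_w:\PP(w,\eta)\too X_a$, each agreeing with $\tau$ on
$\PP(w,\eta)\cap\PP(b,\rho)$. If the domains of $\tau_w$ and $\tau_{w'}$ meet, then both contain
$(w+w')/2\in\PP(b,\rho)$, so the two sections agree on the intersection. Together they form a section
over $\PP(b,\rho+\eta)$ through $x$, contrary to the definition of $\rho$.

\medskip

Step 4. {\sl Outside a pluripolar set of parameters $a$, the family $\CF_a$ weakly separates points.}

For each pair of rational sections $\sigma'\neq\sigma''$ over the same polydisc $\PP((c,b),3\eps)$,
choose $f\in\CF$ with $h:=f\circ\sigma'-f\circ\sigma''\not\equiv0$, and then $w^0$ with
$h(\cdot,w^0)\not\equiv0$. The zero set of $h(\cdot,w^0)$ in $\PP(c,\eps)$ is
pluripolar.\footnote{This holds in the global sense without Josefson's theorem. The zero set lies in
the set $P$ of Step 2 for the single function $g(z,w):=h(z,w^0)/(w_1-b_1-3\eps)$. Indeed, if
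$h(a,w^0)=0$, then $g(a,\cdot)\equiv0$, whereas $g$ has poles in every $\PP(a,\delta)\times\PP(b,4\eps)$.}
Let $a$ lie in none of these countably many sets. Any two distinct points of $X_a$ over one point $w$
are of the form $x'=\sigma'(a,w)$, $x''=\sigma''(a,w)$ for such a pair, with $a\in\PP(c,\eps)$. Since
$h(a,\cdot)\not\equiv0$, its Taylor series at $w$, which is $T_{x'}f_a-T_{x''}f_a$, is not zero.

Steps 3 and 4 prove (a).

\medskip

(b) Let $x=(a_0,b_0)\in D$ and suppose that $\rho:=d_D(x)<r<\inf_fd(T_xf)$. Let $F_f\in\CO(\PP(x,r))$ be
the sum of $T_xf$. For $a\in\PP(a_0,\rho)\setminus S_k$ we have $f(a,\cdot)=F_f(a,\cdot)$ near $b_0$ for
all $f\in\CF$, whence $\{a\}\times\PP(b_0,r)\subset D$. These $a$ are dense in $\PP(a_0,\rho)$, so
$\PP(a_0,\rho)\times\PP(b_0,r)\subset\intt\overline D=D$, and $f=F_f$ on this product. The same argument
for the slices $D^b$, $b\in\PP(b_0,r)\setminus S^\ell$, now gives $\PP(x,r)\subset D$, which is
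impossible since $r>\rho$. Weak separation is automatic for a domain in $\CC^k\times\CC^\ell$.
\end{proof}

\begin{remark}[Sources]
The division of (a) into existence and separation, the two successive regularizations in Step 2, the
use of analytic sets in Step 4, and the short proof of (b) come from \cite{JarPfl2006}. The existence of
the constant $C$ in Step 1 is a standard argument of Siciak (cf.~\cite{Sic1981}), and limits of the
functions \eqref{gen} are classical objects in the work of Lelong and Siciak.

Counting arguments with polynomials were used to prove pluripolarity by Josefson \cite{Jos1978}; see
also \cite{Ero2007}, where the last step appeals to \cite{BedTay1982}. Determinants on spaces of
polynomials underlie the transfinite diameter (cf.~\cite{Zah1975}). The closest relative of Step 1 is
the theorem of Berman and Boucksom \cite{BerBou2010}, proved by means of Bedford--Taylor theory, that
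logarithms of Gram determinants asymptotically compute the Monge--Amp\`ere energy. Our chain
$Q_0\geq\dots\geq Q_J$ is a finite-dimensional substitute for the monotonicity of that energy. We have
not found the argument of Step 1 in the literature.
\end{remark}

\section{Application -- negligible sets}

Combined with the solution of the Levi problem, which was not used above, Theorem \ref{Thm}(a) gives
back the result on which its original proof was based. So that result carries the whole difficulty of
the slice theorem, and some form of Step 1 cannot be avoided.

\begin{corollary}[cf.~\cite{BedTay1982}, Theorem 7.1]
Let $(\psi_j)$ be a sequence of psh functions on a domain $\Omega\subset\CC^k$, locally uniformly
bounded from above, and let $\psi:=\sup_j\psi_j$. Then $\{\psi<\psi^\ast\}$ is pluripolar.
\end{corollary}

\begin{proof}
We may assume that $\Omega$ is a ball. The Hartogs domain
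$$
H_j:=\{(z,w)\in\Omega\times\CC:|w|<e^{-\psi_j(z)}\}
$$
is pseudoconvex, so it is an $\CO(H_j)$--domain of holomorphy by the Oka--Bremermann--Norguet theorem
(cf.~\cite{JarPfl2000}). Put
$$
X:=\intt\bigcap_jH_j=\{(z,w)\in\Omega\times\CC:|w|<e^{-\psi^\ast(z)}\},\qquad
\CF:=\bigcup_j\CO(H_j)|_X.
$$
Since $d_X=\inf_jd_{H_j}$ on $X$, the domain $X$ is an $\CF$--domain of holomorphy. If
$\psi(a)<\psi^\ast(a)$, then every member of $\CF_a$ extends to the disc of radius $e^{-\psi(a)}$, which is
larger than $X_a$. Hence $a$ belongs to the exceptional set of Theorem \ref{Thm}(a).
\end{proof}

\end{document}
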